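\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tD}{\widetilde D}
\newcommand{\tJ}{\widetilde J}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\inn}{\operatorname{in}}

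\begin{document}
\title[Zero-mutable log structures]{Zero-mutable log structures without crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corti, Gr\"afnitz and Ruddat conjectured that every zero-mutable singular log structure in dimension three has a projective log crepant log resolution. We construct infinitely many counterexamples. They remain counterexamples when projectivity is dropped and arbitrary isolated orbifold points are allowed.

We follow monomial valuations through a resolution and obtain a packing of the polygon of the log structure by sheared triangles. We then exhibit zero-mutable hexagons that admit no such packing.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

\subsection{The problem}
The reducible varieties of the Gross--Siebert program \cite{GS} carry log structures over the standard log point $k^\dagger$ that are smooth only outside a locus of codimension two. Corti, Gr\"afnitz and Ruddat \cite{CGR} singled out a class of such singularities, those arising when one tries to smooth a toric Fano threefold, and conjectured that they have crepant resolutions. Their aim is to carry out deformation theory and Gromov--Witten theory on the resolution. This paper disproves the conjecture.

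Throughout, $k$ is algebraically closed of characteristic $0$. We first recall the setting of \cite[Section 2]{CGR}.

\subsubsection{Log data}
Let $L=\ZZ^2$, with determinant pairing $\{\cdot,\cdot\}$. A \emph{log datum} $S$ consists of vectors $e_i=\ell_iu_i$ with sum zero, where $\ell_i\geq1$ and the $u_i\in L$ are primitive and distinct, together with a partition of each $\ell_i$. \emph{In this paper every partition has a single part}, so we suppress the partitions. The datum is \emph{irreducible} if $\gcd(\ell_i)=1$ and no proper nonempty subfamily of the $e_i$ has sum zero.

We index the $e_i$ cyclically, in counterclockwise order. They are the edges of a polygon $P\subset L_\RR$, with $e_i$ running from a vertex $p_{i-1}$ to a vertex $p_i$. The \emph{height} above the edge $e_i$ is $h_i(q)=\{u_i,q-p_i\}$.

\subsubsection{Singular log structures}\label{Sec:logstr}
Assume that there are at least three edges. The threefold $X$ attached to $S$ is the union of the toric varieties
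$$X_i=\Spec k[(\RR_{\geq0}u_i+\RR_{\geq0}u_{i+1})\cap L][u].$$
We write $x^m$ for the monomial of $m\in L$ and put $x_i=x^{u_i}$. The components are glued along the \emph{slabs} $D_i=X_{i-1}\cap X_i=\Spec k[x_i,u]$, and all of them contain the \emph{joint} $J=\Spec k[u]$.

A log structure \emph{subordinate to $S$} is given by functions $f_i\in k[x_i,u]$ such that $f_i(0,u)=u^{\ell_i}$ and the curve $Z_i=V(f_i)\subset D_i$ is smooth. It is smooth over $k^\dagger$ outside $Z=\bigcup Z_i$. Along $D_i\smallsetminus J$ it is induced by the smoothing
\begin{equation}\label{Eq:model}
x^m\cdot x^{-m}=t^{\ell_i}f_i,\qquad \{u_i,m\}=1,
\end{equation}
where $x^m$ is a coordinate on $X_i$ and $x^{-m}$ is a coordinate on $X_{i-1}$. We denote the resulting log scheme by $X^\dagger$.

\subsubsection{Mutations}\label{Sec:mutations}
We need only one case of the mutation rule. Write $a_+=\max(a,0)$. Suppose that no edge has direction $-u_j$ and that $\ell_j=\sum_i\{u_j,e_i\}_+$. Then the \emph{mutation} at $e_j$ deletes $e_j$ and replaces every other $e_i$ by $e_i+\{u_j,e_i\}_+u_j$.

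A datum is \emph{zero-mutable} if mutations take it to a datum $\{e,-e\}$ whose two partitions agree. A \emph{zero-mutable log structure} is a generic log structure subordinate to such a datum.

\subsubsection{The conjecture}
We use the following notion.

\begin{definition}\label{Def:resolution}
A \emph{crepant resolution} of $X^\dagger$, or of a neighborhood of its origin, is a proper morphism $\varepsilon\colon Y\to X$ together with a log structure on $Y$ over $k^\dagger$ such that:
\begin{enumerate}
\item The irreducible components $Y_i$ of $Y$ map birationally onto the $X_i$.
\item \'Etale locally $Y=W/G$, where $W$ is a fine and saturated log scheme, smooth over $k^\dagger$, and $G$ is a finite group acting freely outside finitely many points.
\item Over $X\smallsetminus Z$ the morphism $\varepsilon$ is an isomorphism of log schemes over $k^\dagger$.
\item The log canonical class of $Y$ is numerically trivial over $X$.
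\end{enumerate}
\end{definition}

Conjecture 18 of \cite{CGR} predicts that every zero-mutable log structure has a crepant resolution with two further properties: $\varepsilon$ is projective, and the orbifold points have the form $(xy=0)\subset\frac1r(1,-1,a,-a)$. Such points do satisfy (2), as one sees by first dividing by the subgroup of order $\gcd(a,r)$.

\subsection{Statements of main results}

\subsubsection{The counterexamples}
Given a positive integer $c$, put $w=22c+1$ and $N=cw$. Let $S_c$ consist of the six vectors
\begin{equation}\label{Eq:hexagon}
\begin{aligned}
e_0&=N\,(1,0), & e_1&=(21,1),\\
e_2&=(150N-85w+1)\,(20,1), & e_3&=(-421N-21w-41,\,-20N-w-2),\\
e_4&=(3N-2w)\,(-863,-41), & e_5&=w\,(9c-5,\,4-7c).
\end{aligned}
\end{equation}

\begin{theorem}[Non-existence]\label{Th:main}
For all sufficiently large $c$, the log datum $S_c$ is irreducible and zero-mutable, and no log structure subordinate to $S_c$ has a crepant resolution over any neighborhood of the origin. In particular, \cite[Conjecture 18]{CGR} is false.
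\end{theorem}

The proof is in Section \ref{Sec:hexagon}.

\subsubsection{The obstruction}
A \emph{wedge} on the edge $e_i$ is a measurable subset of $\{0<h_i<\ell_i\}$ that meets almost every line $h_i=\alpha$, $0<\alpha<\ell_i$, in a segment of lattice length $\ell_i-\alpha$. Thus it arises from a triangle of base $\ell_i$ and height $\ell_i$ by sliding the rows, and its area is $\ell_i^2/2$.

Suppose that the number of edges is even and that $\ell_i\geq2$ for even $i$. We call the even edges \emph{long} and the odd edges \emph{short}. Put $d_{ij}=|\{u_i,u_j\}|$. The \emph{exceptional set} $\cE\subset L_\RR$ is the union of
\begin{itemize}
\item the strips $0\leq h_j\leq\ell_j$, for $j$ odd,
\item the strips $\ell_i-1\leq h_i\leq\ell_i$, for $i$ even,
\item the parallelograms $0\leq h_i\leq\ell_i$, \ $0\leq h_j-d_{ij}(\ell_i-h_i)\leq\ell_j$, for $i$ even and $j=i\pm1$.
\end{itemize}

\begin{theorem}[Packing]\label{Th:packing}
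Let $S$ be as above. If a log structure subordinate to $S$ has a crepant resolution near the origin, then there are wedges $T_i$ on the long edges such that
$$\sum_{i\text{ even}}\one_{T_i}\leq\one_P\qquad\text{almost everywhere outside }\cE.$$
\end{theorem}

We prove this in Section \ref{Sec:packing-proof}, using the results of Sections \ref{Sec:geometry} and \ref{Sec:corner}. In our examples $\cE$ has negligible effect, and it is essential that the rows of a wedge are connected.

\subsection{Technical prerequisites}
We use the toric charts of log smooth morphisms \cite[Theorem 3.5]{Kato}, and basic facts on discrepancies from \cite{KM}. In particular we use the negativity lemma \cite[Lemma 3.39]{KM}: for a proper birational morphism of normal varieties, an exceptional $\QQ$-Cartier divisor that is relatively numerically trivial is zero. The rest is elementary valuation theory.

\subsection{Earlier work}

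\subsubsection{Known cases}
The description of log structures by slab functions is due to Gross and Siebert \cite{GS}. Corti and Ruddat \cite{CR} extended it to spaces with non-toric components. Crepant resolutions are constructed in \cite{CGR} for the $A_n$ data and for the data called Tom and Jerry. Gr\"afnitz \cite{Gr} constructed the relevant divisorial extractions for several infinite families of triangles. The paper \cite{CGR} also mentions a log structure without a crepant resolution, but that structure is not zero-mutable.

The conjecture was proposed in connection with the conjecture of Corti, Filip and Petracci \cite{CFP} on smoothings of Gorenstein toric threefold singularities. Theorem \ref{Th:main} does not contradict the latter. It also leaves open the case of triangles, and the existence of non-crepant resolutions.

\subsubsection{Sources of the method}
Wedges are sheared versions of the primitive $T$-cones of the theory of mutations, see \cite{AK,CKPT}, and of the triangles removed in Symington's almost toric blowings up \cite{Sym}. The fact that blowing up a curve in the toric boundary acts on monomial valuations by a piecewise linear shear is familiar from \cite{KS,GHK}. Our task is to show that an \emph{arbitrary} crepant resolution is rigid enough to be described in these terms.

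\tableofcontents

\section{Principles of the obstruction}

Until Section \ref{Sec:hexagon} we fix a datum and a crepant resolution as in Theorem \ref{Th:packing}. We shrink $X$ around the origin as needed.

\subsection{Valuations as points of the plane}
Let $v$ be a real valuation of $k(X_i)$ that is trivial on $k$. We define $\Phi(v)\in L_\RR$ by $v(x^m)=\{m,\Phi(v)\}$. If $v$ is centered on $X_i$, then $\Phi(v)$ lies in the cone
$$C_i=\{q\mid \{u_i,q\}\geq0,\ \{u_{i+1},q\}\geq0\}.$$
Note that $p_i+C_i$ is the tangent cone of $P$ at $p_i$.

If $v(u)=1$ and the numbers $1,v(x_i),v(x_{i+1})$ are linearly independent over $\QQ$, then distinct monomials have distinct values, so $v$ is determined by $\Phi(v)$. A valuation has at most one center on $Y_i$. Hence valuations centered at different points of $Y_i$ fill essentially disjoint regions of $C_i$.

\subsection{Example: blowing up one curve}\label{Sec:example}
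In $\Aff^3$ with coordinates $x,y,u$, blow up the curve $y=f=0$, where $f=x+u^\ell$. One chart has coordinates $x$, $y/f$ and $u$. The monomial valuation with weights $(\alpha,s,1)$ in these coordinates satisfies
$$\big(v(x),v(y)\big)=\big(\alpha,\ s+\ell-(\ell-\alpha)_+\big).$$
So the chart fills a translated quadrant that has been sheared downwards over $\alpha<\ell$. Undoing the shear vacates a segment of length $\ell-\alpha$ at height $\alpha$. These segments are the origin of the wedges.

Now take $\ell=1$. The other chart has coordinates $x$, $y$ and $f_1=f/y$, and $u=yf_1-x$ is not a monomial in them. Points of this kind contribute to the exceptional set.

\subsection{Gluing the corners}
For $b\geq0$, let $\ord_b$ be the monomial valuation on $k[x_i,u]$ with $\ord_b(u)=1$ and $\ord_b(x_i)=b$. For a long edge, smoothness of $Z_i$ gives
\begin{equation}\label{Eq:f}
f_i=u^{\ell_i}+x_i\cdot(\text{unit}),
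\end{equation}
so that $\ord_b(f_i)=\min(b,\ell_i)$.

\begin{proposition}[Gluing; see Section \ref{Sec:matching}]\label{Prop:gluing}
The resolution determines a point $o\in P$ and sets
$$R_i^+\subset p_i+C_i,\qquad R_i^-\subset p_{i-1}+C_{i-1},$$
both contained in the strip $0\leq h_i\leq h_i(o)$, with the following property. They meet each line $h_i=b$ of the strip in half-lines of directions $-u_i$ and $u_i$ respectively, and these half-lines overlap in a segment of lattice length $\ell_i-\ord_b(f_i)\geq0$.
\end{proposition}

Put $O_i=R_i^+\cap R_i^-$ and
$$F_i=\one_{p_i+C_i}-\one_{o+C_i}-\one_{R_i^+}-\one_{R_{i+1}^-}.$$

\begin{proposition}[Corner inequality; see Section \ref{Sec:corner-proof}]\label{Prop:corner}
On each long edge $e_i$ there is a wedge $T_i$ such that $F_{i-1}+F_i+\one_{O_i}\geq\one_{T_i}$ almost everywhere outside $\cE$.
\end{proposition}

\subsection{From corners to packings}\label{Sec:packing-proof}

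\begin{proof}[Proof of the Packing Theorem \ref{Th:packing}]
The Brianchon--Gram relation, for $P$ and for its degeneration to the point $o$, says that almost everywhere
$$\one_P=1+\sum_i\one_{p_i+C_i}-\sum_i\one_{\{h_i\geq0\}},\qquad
0=1+\sum_i\one_{o+C_i}-\sum_i\one_{\{h_i\geq h_i(o)\}}.$$
By Proposition \ref{Prop:gluing}, the strip $0\leq h_i\leq h_i(o)$ has indicator function $\one_{R_i^+}+\one_{R_i^-}-\one_{O_i}$. Subtracting the two relations gives
$$\one_P=\sum_iF_i+\sum_i\one_{O_i}\ \geq\ \sum_{i\text{ even}}\big(F_{i-1}+F_i+\one_{O_i}\big).$$
Now apply Proposition \ref{Prop:corner}.
\end{proof}

\section{The geometry of a crepant resolution}\label{Sec:geometry}

A tilde denotes the strict transform in $Y$.

\subsection{Components}

\begin{lemma}\label{Lem:components}
\begin{enumerate}
\item Each $Y_i$ is normal and $\QQ$-factorial, it is smooth outside $\tJ$ and a finite set, and
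$$K_{Y_i}+\tD_i+\tD_{i+1}=\varepsilon^*(K_{X_i}+D_i+D_{i+1}).$$
\item At a point of $\tD_i\smallsetminus\tJ$, the chart $W$ is $(zz'=0)\subset\Aff^4$, with the log structure of $zz'=t^\kappa$ for some $\kappa$. At a point of $\tJ$, the chart $W$ looks like $X$ at a general point of $J$. In both cases $G$ preserves every branch of $W$.
\item The surface $\tD_i$ is normal, and $\tD_i\cap\tD_{i+1}=\tJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the charts $W/G$ centered at a fixed point of $G$. Locally $W$ is the zero scheme of a monomial on a toric variety. It is Cohen--Macaulay and generically reduced, hence reduced, and its branches are toroidal pairs. Their boundaries descend to a divisor $\Theta$ on the normalization $Y_i^\nu$, and the log canonical class of $Y$ pulls back to $K_{Y_i^\nu}+\Theta$. By the negativity lemma, this is the pullback of $K_{X_i}+D_i+D_{i+1}$.

Every stratum of the boundary of a branch gives a log canonical center of $(Y_i^\nu,\Theta)$. It therefore dominates a log canonical center of $(X_i,D_i+D_{i+1})$, which is $D_i$, $D_{i+1}$ or $J$. Since $\varepsilon$ is an isomorphism over the generic points of these, the only strata that occur are $\tD_i$, $\tD_{i+1}$ and $\tJ$.

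Thus the smallest stratum of $W$ has positive dimension, and at its general point $W$ is \'etale over $X\smallsetminus Z$. As $W$ is locally trivial along a stratum, it has the form stated in (2), and it is smooth away from the slabs. Distinct branches of $W$ belong to distinct components of $Y$, because this holds at a general point of the smallest stratum. So $G$ preserves the branches. The remaining assertions can be read off from these charts.
\end{proof}

\subsection{Slabs}

\begin{lemma}\label{Lem:slabs}
The morphism $\tD_i\to D_i$ is toric in the coordinates $x_i,u$. The components of $\{u=0\}$ on $\tD_i$ define the valuations $\ord_b$ for certain integers $0=b_0<b_1<\dots<b_\nu$.
\end{lemma}

\begin{proof}
By adjunction, $K_{\tD_i}+\tJ=\varepsilon^*(K_{D_i}+J)$. So an exceptional curve $\Gamma$ has log discrepancy $1$ with respect to $(D_i,J)$. It must then lie over $J\cap Z$, which is the origin. Its log discrepancy with respect to the toric pair $(D_i,J+\{u=0\})$ is $1-\ord_\Gamma(u)\geq0$. Hence $\ord_\Gamma(u)=1$ and $\Gamma$ is a toric divisor. Finally, a normal surface that is proper and birational over $D_i$ is determined by its exceptional valuations.
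\end{proof}

Put $a_i=b_\nu$. The curves in the lemma form a chain, and we call the points where two of them meet the \emph{nodes} of $\tD_i$. The center of $\ord_b$ for $b_j<b<b_{j+1}$ is a node, where $\tD_i$ has a singularity of type $A_{r-1}$ with $r=b_{j+1}-b_j$. The last curve of the chain meets $\tJ\simeq J$ transversally, at a smooth point $q_\infty$ of $\tD_i$.

\begin{corollary}\label{Cor:coordinates}
Let $\tV$ be a component of $Y$ containing $\tD_i$.
\begin{enumerate}
\item At a node of $\tD_i$, the completed local ring of $\tV$ is $A^{\mu_r}$, where $A=k[[\xi,\eta,z]]$ and $\mu_r$ acts diagonally and freely outside the origin. The slab is $z=0$, and
$$u=\xi\eta+\gamma(z),\qquad x_i|_{z=0}=(\text{unit})\cdot(\xi\eta)^{b_j}\xi^r.$$
The order $p$ of $\gamma$ is a positive multiple of $r$, or is $\infty$.
\item At $q_\infty$, the completed local ring of $\tV$ is the ring of invariants of $A=k[[z,z',u]]$ under a cyclic group acting freely in codimension one. The two slabs of $\tV$ are $z=0$ and $z'=0$.
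\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $\tD_i$ is the quotient of a smooth surface by $G$, acting freely outside a point. So $G$ is the local fundamental group of $\tD_i$. It is trivial at $q_\infty$, which gives (2), and it is $\mu_r$ at a node.

At a node, choose a semi-invariant equation $z$ of the slab. Its character is faithful, since the action is free outside the origin. On $z=0$ the function $u$ has a nondegenerate critical point, and both branches of $u=0$ are invariant. Let $\gamma(z)$ be the critical value of $u$ on the fibers of $z$. It is invariant, so $r$ divides its order. By the Morse lemma, $u-\gamma(z)$ is a product of two smooth factors, which can be chosen semi-invariant.
\end{proof}

\subsection{Matching the two sides of a slab}\label{Sec:matching}
For $m\in L$, let $\Ex_i(m)$ be the exceptional part of the divisor of $x^m$ on $Y_i$. Thus
\begin{equation}\label{Eq:div}
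\dv(x^m)=\{m,-u_i\}\tD_i+\{m,u_{i+1}\}\tD_{i+1}+\Ex_i(m).
\end{equation}
It is $\QQ$-Cartier and linear in $m$. Its support does not contain $\tJ$, so it can be restricted to the slabs and to $\tJ$.

\begin{lemma}\label{Lem:matching}
On $\tD_i$ we have
$$\Ex_i(m)|_{\tD_i}-\Ex_{i-1}(m)|_{\tD_i}=\{u_i,m\}\dv(f_i).$$
\end{lemma}

\begin{proof}
For $m=u_i$, both restrictions equal $\dv(x_i)-\tJ$. By linearity it remains to treat one $m$ with $\{u_i,m\}=1$. The curve $\tJ$ occurs on neither side, so we work at the generic point of another curve $\Gamma\subset\tD_i$.

There $Y$ has the chart $zz'=t^\kappa$. The generator $z\otimes z'$ of the product of the two conormal bundles of $\tD_i$ does not change under $(z,z')\mapsto(az,a^{-1}z')$. It therefore depends only on the log structure over $k^\dagger$; compare \cite{CR}. At the generic point of $\tD_i$ it equals $x^m\otimes x^{-m}/f_i$, by \eqref{Eq:model}. Hence $f_i$ is the product of the restrictions of $x^m/z$ and $x^{-m}/z'$. Near the generic point of $\Gamma$, these two functions have divisors $\Ex_i(m)$ and $-\Ex_{i-1}(m)$.
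\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:gluing}]
For $0\leq b\leq a_i$, define points $\pi_i^\pm(b)$ and $o_i$ of $L_\RR$ by
\begin{align*}
\{m,\pi_i^+(b)\}&=\ord_b\big(\Ex_i(m)|_{\tD_i}\big),\\
\{m,\pi_i^-(b)\}&=\ord_b\big(\Ex_{i-1}(m)|_{\tD_i}\big),\\
\{m,o_i\}&=\ord_{q_\infty}\big(\Ex_i(m)|_{\tJ}\big).
\end{align*}
The divisor $\Ex_i(m)$ is effective when $x^m$ is regular on $X_i$. Hence $\pi_i^+(b)$ and $o_i$ lie in $C_i$, and $\pi_i^-(b)$ lies in $C_{i-1}$. Taking $m=u_i$ gives $\{u_i,\pi_i^\pm(b)\}=b$ and $\{u_i,o_i\}=a_i$. By Lemma \ref{Lem:matching},
$$\pi_i^-(b)-\pi_i^+(b)=\ord_b(f_i)\,u_i,\qquad o_{i-1}-o_i=\ell_iu_i=p_i-p_{i-1}.$$
So $o=p_i+o_i$ is independent of $i$, and $h_i(o)=a_i\geq0$. The required sets are
$$R_i^+=\{p_i+\pi_i^+(b)-su_i\},\qquad R_i^-=\{p_{i-1}+\pi_i^-(b)+su_i\},$$
where $0\leq b\leq a_i$ and $s\geq0$.
\end{proof}

\begin{lemma}\label{Lem:E}
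Over the generic point of $Z_i$, one of the morphisms $Y_{i-1}\to X_{i-1}$ and $Y_i\to X_i$ is the blowing up of $Z_i$, and the other is an isomorphism. No exceptional divisor is centered at a closed point other than the origin.
\end{lemma}

\begin{proof}
Over the generic point of $Z_i$, each morphism is a proper birational morphism of regular two-dimensional schemes. It is thus a sequence of blowings up of points. By crepancy, each of these points lies on the strict transform of $D_i$. For $\{u_i,m\}=1$, the numbers of blowings up are therefore the coefficients of $\tZ_i$ in $\Ex_i(m)|_{\tD_i}$ and in $\Ex_{i-1}(-m)|_{\tD_i}$. Their sum is $1$ by Lemma \ref{Lem:matching}.

A divisor centered at a closed point of $Z\smallsetminus\{0\}$ has log discrepancy at least $2$, so it does not appear on $Y$.
\end{proof}

\section{Valuations at a corner}\label{Sec:corner}

\subsection{Setup}

\subsubsection{Notation}
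Fix a component $V$ of $X$, and let $\tV$ be the corresponding component of $Y$. It has one long slab $D=D_i$ and one short slab $D'=D_j$. Write
$$x=x_i,\quad x'=x_j,\quad \ell=\ell_i,\quad \ell'=\ell_j,\quad d=d_{ij}.$$
We regard $f=f_i(x,u)$ and $f'=f_j(x',u)$ as functions on $V$.

Translate the corresponding vertex of $P$ to the origin, and use the coordinates $\alpha=h_i$ and $\beta=h_j$. The tangent cone of $P$ is then the quadrant $C$, and $\Phi(v)=(v(x),v(x'))$. The primitive lattice vectors along its sides are $\bn=(0,d)$ and $\bn'=(d,0)$. They satisfy $\ord_D(x^m)=\{m,\bn\}$ and $\ord_{D'}(x^m)=\{m,\bn'\}$. We denote the paths $\pi^\pm$ of this corner by $\pi,\pi'$, and the sets $R^\pm$ by $R,R'$.

We call the corner \emph{active} if $Z_i$ is blown up in $\tV$. In that case $E$ denotes the exceptional divisor over $Z_i$; otherwise $E=0$. By Lemma \ref{Lem:E},
\begin{equation}\label{Eq:Ex}
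\Ex(m)=\{m,\bn\}E+(\text{divisors centered at $Z_j$ or at the origin}).
\end{equation}
The function $f'$ vanishes on all the divisors in parentheses.

\subsubsection{Cells}
Let $q$ be $q_\infty$, or a node of $\tD$ or of $\tD'$. Let $A$ be the ring of Corollary \ref{Cor:coordinates}, and let $g\in A$ be an equation of the pullback of $E$. It divides $f$. We define a convex set $\Omega_q$ of monomial valuations of $A$, and a map $\Psi\colon\Omega_q\to C$.
\begin{itemize}
\item At a node, the parameters are $b\in(b_j,b_{j+1})$ and $s>0$, and
$$v(\xi)=(b-b_j)/r,\qquad v(\eta)=1-v(\xi),\qquad v(z)=s.$$
We put $\Psi=\pi(b)+s\bn$ for a node of $\tD$, and $\Psi=\pi'(b)+s\bn'$ for a node of $\tD'$.
\item At $q_\infty$, let $z$ and $z'$ define $\tD$ and $\tD'$. The parameters are $s,s'>0$, and
$$v(z)=s,\qquad v(z')=s',\qquad v(u)=1.$$
We put $\Psi=o+s\bn+s'\bn'$ and $p=\infty$.
\end{itemize}
Up to sets of measure zero, the sets $\Psi(\Omega_q)$ tile $R$, $R'$ and $o+C$.

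For $0\neq\phi\in A$, the value $v(\phi)$ is continuous and concave on $\Omega_q$, and it is nondecreasing in $s$ and $s'$. If $z$ does not divide $\phi$, then $v(\phi)=v(\phi|_{z=0})$ for large $s$. By \eqref{Eq:div} and the definitions of $\pi,\pi',o$, it follows that
\begin{equation}\label{Eq:asymptotic}
\Phi=\Psi\quad\text{for $s\gg0$ and fixed $b$, respectively for $s,s'\gg0$.}
\end{equation}

We compare $\Phi$ and $\Psi$ on the open convex set
$$\Omega_q^+=\{v\in\Omega_q\mid s>1/p,\ v(x')>\ell'\}.$$
This set is stable under increasing $s$ or $s'$. On it we have $v(u)=1$ and $v(f')=\ell'$.

\subsection{Each cell is sheared}

\begin{lemma}\label{Lem:shear}
On $\Omega_q^+$ the function $\alpha=v(x)$ is affine, and
$$\Phi=\Psi-\kappa_q(\ell-\alpha)_+\bn$$
for a constant $\kappa_q\in[0,1]$. We have $\kappa_q=0$ if the corner is not active, or if $q$ is a node of $\tD$. We have $\kappa_{q_\infty}=1$ if the corner is active.
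\end{lemma}

If $q$ is a node of $\tD'$ and $\alpha\geq\ell$ on $\Omega_q^+$, we agree that $\kappa_q=0$.

\begin{proof}
The values of the irreducible factors of $f'$ in $A$ are concave and nondecreasing in $s,s'$, and their sum is constant on $\Omega_q^+$. So each of them is affine and independent of $s,s'$. By \eqref{Eq:Ex}, the only other contribution to $v(\Ex(m))$ is $\{m,\bn\}v(g)$. This proves the lemma when the corner is not active.

Since $x$ does not vanish on $E$, the function $\alpha$ is affine and agrees with the first coordinate of $\Psi$. In particular it is not constant. By \eqref{Eq:f} and continuity, $v(f)=\min(\alpha,\ell)$.

At a node of $\tD$ we have $\alpha=b$. Then $v(f)$, and hence $v(g)$, is independent of $s$, and $\Phi=\Psi$ by \eqref{Eq:asymptotic}.

In the other cases $\alpha$ is unbounded above. The functions $v(g)$ and $v(f/g)$ are concave with sum $\min(\alpha,\ell)$, so both are affine on either side of the line $\alpha=\ell$. Thus
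\begin{equation}\label{Eq:kinks}
\begin{aligned}
v(g)&=(\text{affine})-\kappa_q(\ell-\alpha)_+,\\
v(f/g)&=(\text{affine})-(1-\kappa_q)(\ell-\alpha)_+,
\end{aligned}
\end{equation}
with $0\leq\kappa_q\leq1$. Together with \eqref{Eq:asymptotic}, this gives the formula.

Finally, let $q=q_\infty$. If $\alpha\geq\ell$ on $\Omega_q^+$, any value of $\kappa_q$ will do. Otherwise, note that outside $u=0$ both $f$ and $E$ cut out the reduced curve $\tZ_i$ on $\tD$. So $(f/g)|_{z=0}$ is a unit times a power of $u$. For $s\gg0$ the value $v(f/g)$ is therefore independent of $s'$. Since $\alpha$ is a function of $s'$ alone, $\kappa_q=1$.
\end{proof}

\begin{corollary}\label{Cor:disjoint}
The sets $\Phi(\Omega_q^+)$ are open and pairwise disjoint.
\end{corollary}

\begin{proof}
Openness is clear from the formula. If two of the sets met, they would share a point with $1,\alpha,\beta$ linearly independent over $\QQ$. The two corresponding valuations would agree on $k(V)$ while having different centers on $\tV$.
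\end{proof}

\subsection{The shears are integral and ordered}
Assume that the corner is active. Call a node $q$ of $\tD'$ \emph{crossing} if $\alpha<\ell$ somewhere on $\Omega_q^+$.

\begin{lemma}\label{Lem:integral}
At a crossing node, $\kappa_q\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let $M$ be the lattice of Laurent monomials $x^mu^e$, and let $\Lambda$ be the lattice of $\mu_r$-invariant Laurent monomials in $\xi,\eta,z$. We write both additively. On each side of the line $\alpha=\ell$, the value of an element of $M$ is an affine function on $\Omega_q^+$, and it is the value of a unique element of $\Lambda$. This defines homomorphisms $\iota_+,\iota_-\colon M\to\Lambda$, for the sides $\alpha>\ell$ and $\alpha<\ell$.

Take $v$ on either side with weights linearly independent over $\QQ$. The value group of $v$ on $k(V)$ is $v(\Lambda)$, since $\mathcal O_{\tV,q}$ is dense in $A^{\mu_r}$. If $v$ is sufficiently general, then $1,v(x),v(x')$ are also independent, so the value group is $v(M)$. Hence both $\iota_+$ and $\iota_-$ are isomorphisms.

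Choose $m$ with $\{m,\bn\}=1$. Lemma \ref{Lem:shear} gives
$$\iota_-(x^m)-\iota_+(x^m)=\kappa_q\,\iota_+(x/u^\ell).$$
Since $x/u^\ell$ is primitive in $M$, the number $\kappa_q$ is an integer.
\end{proof}

\begin{lemma}\label{Lem:order}
Let $q,q'$ be crossing nodes with $\kappa_q=1$ and $\kappa_{q'}=0$. Then the parameters $b$ of $q$ are larger than those of $q'$.
\end{lemma}

\begin{proof}
Suppose not. Choose points on the line $\alpha=\ell$ in $\Omega_q^+$ and in $\Omega_{q'}^+$, with parameters $b<b'$ such that $1,b,b'$ are linearly independent over $\QQ$. Put $e=(b'-b)/d$. We construct, centered at each of the two nodes, a valuation $v^*$ with
\begin{equation}\label{Eq:vstar}
v^*(u)=1,\qquad v^*(x)=\ell,\qquad v^*(f)=\ell+e,\qquad v^*(x')=b'.
\end{equation}

Let $v$ be the chosen point at either node. For a unit $\zeta$ of the Hahn series field $k((\tau^\RR))$, substitute
$$\xi=\tau^{v(\xi)},\qquad\eta=\tau^{v(\eta)},\qquad z=\zeta\tau^{v(z)}.$$
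An element of $A$ whose value is affine near $v$ has a monomial initial form. Its order in $\tau$ is then its $v$-value, whatever $\zeta$ is. This applies to $u$, to $x$ and to the factors of $f'$. By \eqref{Eq:kinks} it also applies to $f/g$ at $q$, and to $g$ at $q'$.

By \eqref{Eq:f}, the series $\tau^{-\ell}f$ is a restricted power series in $\zeta$ with integral coefficients. Its reduction is $1+\lambda\zeta^d$ for some $\lambda\in k^\times$. By Hensel's lemma we can choose $\zeta$ so that $f=\tau^{\ell+e}$. Let $v^*$ be the order in $\tau$ for this choice.

At $q'$ we get $v^*(g)=v(g)$, so $v^*(x')=v(x')=b'$. At $q$ we get $v^*(g)=v(g)+e$. Since $\ord_E(x')=d$, this gives $v^*(x')=b+de=b'$. In both cases the values have rational rank $3$, so $v^*$ is a valuation of $k(V)$.

The conditions \eqref{Eq:vstar} determine $v^*$. Indeed, $f$ and $u$ are regular parameters at the origin of $\Spec k[x,u]$ with independent values. So $v^*$ is determined on $k(x,u)$, with value group $\ZZ+\ZZ e$. Moreover $k(V)=k(x,u)(x^m)$ for $\{m,\bn\}=1$. The value of $x^m$ is determined by those of $x$ and $x'$, and it does not lie in $\QQ+\QQ e$. Thus one valuation has two centers on $\tV$, which is impossible.
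\end{proof}

\subsection{The rest of a cell is exceptional}
Define the shear $\theta(\alpha,\beta)=(\alpha,\ \beta-d(\ell-\alpha)_+)$ and the sets
$$\Sigma=\{\alpha\geq0,\ 0\leq\beta\leq\ell'\},\qquad
\cB=\Sigma\cup\theta^{-1}(\Sigma)\cup\{\ell-1\leq\alpha\leq\ell\}.$$
Note that $\cB\subset\cE$.

\begin{lemma}\label{Lem:rest}
The set $\Psi(\Omega_q\smallsetminus\Omega_q^+)$ is contained in $\cB$. If $q$ is a node of $\tD$, it is contained in $\Sigma$.
\end{lemma}

\begin{proof}
Consider a ray in $\Omega_q$ along which only $s$ varies. If $q$ is a node of $\tD'$ and $b\leq\ell'$, then $\Psi$ maps the whole ray into $\Sigma$. In all other cases the ray meets $\Omega_q^+$ in an interval $s>s_0$, and we may assume that $s_0>0$. At $s=s_0$ there are two possibilities.

\smallskip
\noindent\textbf{Case A:} \emph{$v(x')=\ell'$.}
Let $\beta_0(s)$ be the second coordinate of $\Psi$ if $\kappa_q=0$, and of $\theta\circ\Psi$ if $\kappa_q=1$. It is nondecreasing, and it equals $v(x')$ for $s\geq s_0$.

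It is also affine on an interval $(0,s_1)$ with $s_1>s_0$. This is clear unless $q$ is a node of $\tD'$. For such a node, $\beta_0(s_0)=\ell'<b$ forces $\alpha<\ell$ at $s_0$, which gives the assertion. By concavity of $v(x')$, for $s\leq s_0$ we get
$$0\leq v(x')\leq\beta_0(s)\leq\ell'.$$
So $\Psi$ maps this part of the ray into $\Sigma$ if $\kappa_q=0$, and into $\theta^{-1}(\Sigma)$ if $\kappa_q=1$.

\smallskip
\noindent\textbf{Case B:} \emph{$s_0=1/p$ and $v(x')>\ell'$.}
Here $q$ is a node and $p$ is finite. Keep $s=1/p$ and vary $b$ slightly. The formula of Lemma \ref{Lem:shear} still holds, by continuity.

The initial form $\inn(u)=\xi\eta+\lambda z^p$, with $\lambda\neq0$, is irreducible, and $\inn(f')=\inn(u)^{\ell'}$. So the initial form of any factor of $f'$ is a constant times a power of $\inn(u)$. Therefore $\inn(x)$ is a constant times a product of powers of $z$ and $\inn(u)$. It follows that $\alpha\in\frac1p\ZZ$, so $\alpha$ is locally constant in $b$. This excludes the nodes of $\tD$, where $\alpha=b$.

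So $q$ is a node of $\tD'$. Suppose that $\alpha\neq\ell$. Then $\inn(f)$ is proportional to $\inn(x)$ or to $\inn(u)^\ell$. Hence $\inn(g)$ is also a constant times a product of powers of $z$ and $\inn(u)$, and $v(x')\in\frac1p\ZZ$. This contradicts $v(x')=b-\kappa_qd(\ell-\alpha)_+$. Thus $\alpha=\ell$ at $s=s_0$.

The exceptional divisors on which $x'$ vanishes are $E$ and those centered at the origin. The function $u$ vanishes on the latter, and it is irreducible in $A$. So $x'$ is a unit times $g^d$ times a power of $u$. Restricting to $z=0$ and comparing with Corollary \ref{Cor:coordinates}(1), we find that $d$ divides $r$. Hence $d\leq p$.

Along the ray, the first coordinate of $\Psi$ has slope $d$. For $0<s\leq1/p$ it therefore lies in $[\ell-1,\ell]$.
\end{proof}

\subsection{Finding the wedge}\label{Sec:corner-proof}

\begin{proof}[Proof of Proposition \ref{Prop:corner}]
By Lemma \ref{Lem:E}, exactly one of the two corners of the long edge is active. Write $F$ for the function $F_{i-1}$ or $F_i$ belonging to a corner.

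\smallskip
\noindent\textbf{The corner that is not active.}
Here $\Phi=\Psi$ on every $\Omega_q^+$. By Corollary \ref{Cor:disjoint} and Lemma \ref{Lem:rest}, the subsets $R$, $R'$ and $o+C$ of $C$ are pairwise disjoint outside $\cB$, up to measure zero. So $F\geq0$ almost everywhere outside $\cB$.

\smallskip
\noindent\textbf{The active corner.}
By Proposition \ref{Prop:gluing}, we have $R\smallsetminus O_i=\theta^{-1}(R)$ up to measure zero. Hence
\begin{equation}\label{Eq:active}
F+\one_{O_i}=\one_C-\one_{o+C}-\one_{\theta^{-1}(R)}-\one_{R'}.
\end{equation}
Let $U_0$ be the union of the sets $\Phi(\Omega_q^+)$ over the nodes of $\tD'$ with $\kappa_q=0$. Let $U_1$ be the union over all other $q$, including $q_\infty$ and the nodes of $\tD$. Both unions are disjoint. By Lemmas \ref{Lem:shear}, \ref{Lem:integral} and \ref{Lem:rest}, almost everywhere outside $\cB$ the right side of \eqref{Eq:active} equals
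\begin{equation}\label{Eq:U}
\one_C-\one_{U_0}-\one_{\theta^{-1}(U_1)}.
\end{equation}

We claim that $U_0$ lies below $U_1$ over $\alpha<\ell$. Let $(\alpha,\beta_0)\in U_0$ and $(\alpha,\beta_1)\in\Phi(\Omega_q^+)\subset U_1$, with $\alpha<\ell$.

If $q$ is $q_\infty$ or a node of $\tD$, then $\Phi(\Omega_q^+)$ contains all $(\alpha,\beta)$ with $\beta\geq\beta_1$. So $\beta_0<\beta_1$ by Corollary \ref{Cor:disjoint}.

Otherwise $q$ is a crossing node with $\kappa_q=1$, and $\beta_1=b-d(\ell-\alpha)$. Lemma \ref{Lem:order} gives $b>\beta_0$. Increasing $s$ in both cells, we find that
$$(\alpha',\beta_0)\in U_0\quad\text{and}\quad(\alpha',\,b-d(\ell-\alpha'))\in U_1\qquad\text{for }\alpha\leq\alpha'\leq\ell.$$
These two points never coincide, and the second is higher at $\alpha'=\ell$. So it is higher at $\alpha'=\alpha$, proving the claim.

For almost every $\alpha\in(0,\ell)$, the set $U_1$ has points with first coordinate $\alpha$. Let $\mu(\alpha)\geq0$ be the infimum of their second coordinates. Then
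$$T_i=\{(\alpha,\beta)\mid 0<\alpha<\ell,\ \ \mu(\alpha)<\beta<\mu(\alpha)+d(\ell-\alpha)\}$$
is a wedge contained in $C$. By the claim, $T_i$ separates $U_0$ from $\theta^{-1}(U_1)$ over $\alpha<\ell$. Over $\alpha\geq\ell$ these two sets are disjoint because $\theta$ is the identity there. So \eqref{Eq:U} is at least $\one_{T_i}$ almost everywhere. Adding the inequalities of the two corners completes the proof.
\end{proof}

\section{Hexagons that cannot be packed}\label{Sec:hexagon}

In this section $(x,y)$ are the standard coordinates on $L_\RR$, and $|\cdot|$ denotes area.

\subsection{Construction}
Let $S'$ be a log datum, and let $a$ be a primitive vector that is not parallel to any of its edges. Define $S'*a$ by replacing each edge $e$ by $e-\{a,e\}_+a$ and adding the edge $\big(\sum_e\{a,e\}_+\big)a$. This is again a log datum, and the old edges keep their lattice lengths. By Section \ref{Sec:mutations}, the mutation at the new edge gives back $S'$. So the operation preserves zero-mutability.

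\begin{lemma}\label{Lem:datum}
For large $c$, the vectors \eqref{Eq:hexagon} form an irreducible zero-mutable log datum. They are listed in counterclockwise order and are pairwise non-parallel. Their short edges have lengths $\ell_1=\ell_3=1$ and $\ell_5=w$.
\end{lemma}

\begin{proof}
The vector $(w+22,1-N)=(22,1)+w(1,-c)$ is primitive, being the image of $(22,1)$ under the transvection along $(1,-c)$. Start from the zero-mutable datum consisting of this vector and its negative.

Applying $*(1,-c)$ gives the triangle
$$w(1,-c),\qquad(22,1),\qquad(-w-22,\,N-1).$$
Applying $*(1,0)$ gives the quadrilateral
$$w(1,-c),\qquad N(1,0),\qquad(21,1),\qquad\sigma=(-N-w-21,\,N-1).$$
Only the first of these vectors pairs positively with $(-3,2)$. So applying $*(-3,2)$ gives the pentagon
\begin{equation}\label{Eq:pentagon}
N(1,0),\quad(21,1),\quad\sigma,\quad(3N-2w)(-3,2),\quad w(9c-5,\,4-7c).
\end{equation}
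Only the third and fourth of these pair positively with $(20,1)$, with values $21N+w+1$ and $43(3N-2w)$. Applying $*(20,1)$ gives \eqref{Eq:hexagon}.

As $c\to\infty$, the vectors $e_i/N$ tend to
\begin{equation}\label{Eq:limit}
(1,0),\ \ (0,0),\ \ (3000,150),\ \ (-421,-20),\ \ (-2589,-123),\ \ (9,-7).
\end{equation}
Together with $e_1=(21,1)$, this gives the assertions on directions. The second coordinates in \eqref{Eq:limit} show that a subfamily with sum zero contains all or none of $e_2,\dots,e_5$. Since $e_0$ and $e_1$ are linearly independent, the datum is irreducible.
\end{proof}

\subsection{The limit polygon}
Divide by $N$ and let $c\to\infty$. The pentagon \eqref{Eq:pentagon} tends to the quadrilateral $Q$ with vertices
$$O=(0,0),\qquad A=(1,0),\qquad B=(0,1),\qquad B'=(-9,7).$$
Put
$$h_2=1-x+20y,\qquad h=3-2x-3y,\qquad \rho(q)=q+\big(150-h_2(q)\big)(20,1).$$
The affine map $\rho$ preserves area. We call the level lines of $h_2$ \emph{rows}, and orient them by $(20,1)$.

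The hexagon tends to the polygon $P_\infty$ with edges \eqref{Eq:limit}. It is obtained from $Q$ by prolonging the row at height $h_2$ by the lattice length $150-h_2$. Its three long edges have lengths $1$, $150$ and $3$. The heights above them are $h_0=y$, $h_2$, and
$$h_4=h\circ\rho^{-1}=h+43(150-h_2).$$

\begin{proposition}\label{Prop:no-packing}
Let $T_0,T_2,T_4$ be wedges on the long edges of $P_\infty$, and put
$$\delta=|T_0\cap T_2|+|T_4\cap T_2|+\sum_{i=0,2,4}|T_i\smallsetminus P_\infty|.$$
Then $\delta>1/200$.
\end{proposition}

\begin{proof}
\textbf{Step 1: removing $T_2$.}
Cut each row of $Q$ at the initial point of the corresponding row of $T_2$. This partitions $Q$ into a set $Q^-$ of initial segments and a set $Q^+$ of final segments. Row by row, one sees that $P_\infty\smallsetminus T_2$ is contained in $Q^-\cup\rho(Q^+)$, up to a set of area at most $|T_2\smallsetminus P_\infty|$. Hence each of $T_0$ and $T_4$ is contained in $Q^-\cup\rho(Q^+)$ up to area $\delta$.

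\smallskip
\noindent\textbf{Step 2: the wedge $T_0$.}
The images of $O,A,B,B'$ under $\rho$ have $y=149,150,130,7$. So $\rho(Q)$ misses $T_0\subset\{y<1\}$, and
\begin{equation}\label{Eq:lower}
|Q^-\cap\{y\leq1\}|\geq\tfrac12-\delta.
\end{equation}

\smallskip
\noindent\textbf{Step 3: the wedge $T_4$.}
Let $K=Q\cap\{h\geq2\}$. This is the triangle with vertices $O$, $(\frac12,0)$ and $(-3,\frac73)$, and $|K|=\frac7{12}$. The part of $T_4$ where $h_4\geq2$ has area $\frac12$.

The function $h_4$ vanishes at $B'$ and exceeds $5000$ at the other vertices of $Q$. Since $|Q|=5$, we get $|T_4\cap Q|\leq5\,(3/5000)^2<10^{-3}$. By Step 1,
$$|Q^+\cap K|\geq\tfrac12-10^{-3}-\delta,$$
and therefore
\begin{equation}\label{Eq:upper}
|Q^-\cap K|\leq\tfrac1{12}+10^{-3}+\delta.
\end{equation}

\smallskip
\noindent\textbf{Step 4: comparing the rows.}
The rows of $Q$ with $1\leq h_2\leq21$ run from $OB'$ to $AB$, and each meets $K$ in an initial segment. The lengths of the row and of this segment are affine functions of $h_2$. Their ratio, segment to row, is $21/43$ on the row through $O$ and $89/387$ on the row through $B$. So it exceeds $2/9$ throughout. Since $Q^-$ also consists of initial segments,
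$$|Q^-\cap\{1\leq h_2\leq21\}|\leq\tfrac92\,|Q^-\cap K|.$$

The rest of $Q\cap\{y\leq1\}$ consists of two triangles. The first has vertices $O$, $A$, $(\frac{20}{21},\frac1{21})$ and area $\frac1{42}$. The second has vertices $B$, $(-\frac97,1)$, $B-\frac9{149}(20,1)$ and area $\frac{81}{2086}$. Now \eqref{Eq:lower} and \eqref{Eq:upper} give
$$\tfrac12-\delta\ \leq\ \tfrac92\big(\tfrac1{12}+10^{-3}+\delta\big)+\tfrac1{42}+\tfrac{81}{2086}\ <\ 0.45+\tfrac92\delta.$$
Hence $\delta>1/110>1/200$.
\end{proof}

\subsection{From packings to non-existence}

\begin{proof}[Proof of Theorem \ref{Th:main}]
By Lemma \ref{Lem:datum}, only the assertion on resolutions remains. Suppose that, for arbitrarily large $c$, some log structure subordinate to $S_c$ has a crepant resolution near the origin. Let $T_0,T_2,T_4$ be the wedges provided by Theorem \ref{Th:packing}.

We check that $|T_i\cap\cE|=O(N)$. The long edges have lengths $O(N)$, and their directions do not depend on $c$. For $i$ even and $j$ odd, the ratio $\ell_j/d_{ij}$ is bounded. For $j=1,3$ this holds because $\ell_j=1$. For $j=5$ it holds because $\ell_5=22c+1$ and $u_5/c\to(9,-7)$. The three kinds of pieces of $\cE$ contribute as follows.
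\begin{itemize}
\item The strip of a short edge $e_j$ meets $T_i$ in area at most $\ell_i\ell_j/d_{ij}=O(N)$.
\item The strip of a long edge $e_j$ meets $T_i$ in area at most $\ell_i/d_{ij}$ if $j\neq i$, and in area $\frac12$ if $j=i$.
\item The parallelogram of a pair $(i,j)$ has area $\ell_i\ell_j/d_{ij}=O(N)$.
\end{itemize}

So the wedges overlap each other, and leave $P$, only in area $O(N)$. After dividing the plane by $N$, these areas tend to $0$, and $P$ tends to $P_\infty$. The lengths of the rows converge, so each rescaled $T_i$ differs from a wedge on the corresponding edge of $P_\infty$ by a set whose area tends to $0$. We obtain wedges on $P_\infty$ with $\delta$ arbitrarily small, contradicting Proposition \ref{Prop:no-packing}.
\end{proof}

\end{document}
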